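\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\err}{\operatorname{err}}

\title{Sample path large deviations for L\'evy processes\\ with Weibull increments: the optimal resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\'evy processes with heavy Weibull tails satisfy an extended large deviation principle (LDP) in the $J_1$ topology, in which sets are enlarged by a fixed amount. We determine exactly how fast the enlargement may shrink. For the tail $\exp(-x^\alpha)$, the threshold is $n^{-(1-\alpha)/2}$ if the usual rate function is kept, and $n^{-(1+\alpha)/2}$ if it may be replaced by any sequence of rate functions. The second threshold is an instance of a criterion valid for every L\'evy process with moments of all orders, at every speed up to the linear one. Both results rest on non-asymptotic bounds for arbitrary sets of paths, which require only a finite variance. We also obtain the exact order of the error in the associated Laplace principle.
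\end{abstract}

\section{Introduction}

Let $X$ be a centered real L\'evy process with L\'evy measure $\nu$, and put $\bar X_n(t)=X(nt)/n$ for $t\in[0,1]$. This paper asks how finely a rate function can describe the large deviations of $\bar X_n$. The motivating case is that of positive jumps with $\nu[x,\infty)=\exp(-L(x)x^\alpha)$, where $0<\alpha<1$ and $L$ is slowly varying.

For sums of random variables with such tails, the theory goes back to \citet{Nagaev}. The competition between one large summand and the remaining ones is well understood, including its change of character at $\alpha=1/2$; see \citet{EJU} and \citet{BKLP}. Random vectors are considered by \citet{GPT}. On path space, \citet{Gantert} proved an LDP in the $L_1$ topology. The work closest to ours is \citet{BBRZ}. Assuming also that $L(x)x^{\alpha-1}$ is eventually non-increasing, they prove that, with $a_n=L(n)n^\alpha$,
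\begin{equation}\label{eq:old}
-\inf_{A^\circ}I\le\liminf_{n\to\infty}\frac{\log\P(\bar X_n\in A)}{a_n}
\le\limsup_{n\to\infty}\frac{\log\P(\bar X_n\in A)}{a_n}\le-\lim_{\epsilon\downarrow0}\inf_{A^\epsilon}I .
\end{equation}
Here $A^\epsilon$ is the $\epsilon$-enlargement of $A$ in the $J_1$ metric, and
\begin{equation}\label{eq:I}
I(\xi)=\sum_i x_i^\alpha\quad\text{if }\xi=\sum_i x_i\one_{[t_i,1]}\text{ with }x_i\ge0\text{ and distinct }t_i\in(0,1),
\end{equation}
while $I(\xi)=\infty$ for all other paths. This is an extended LDP in the sense of \citet{BM}. \citet{BBRZ} show by an example that the enlargement cannot be replaced by the closure. \citet{SuRhee} prove parallel results for lognormal tails.

Since the enlargement cannot be removed, one would like to know its smallest admissible size. We allow $A$ to depend on $n$, and replace $\epsilon$ by a sequence $\epsilon_n$, which we call the \emph{resolution}. Our results are as follows.

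First, Theorem~\ref{thm:main} bounds $\log\P(\bar X_n\in A)$ from above and below for every $n$, every Borel set $A$ and every L\'evy process of finite variance. The two bounds involve the same explicit action functional, with explicit error terms.

Second, suppose that $X$ has moments of all orders, $a_n\to\infty$ and $a_n=O(n)$. By Theorem~\ref{thm:res}, an extended LDP holds at resolution $\epsilon_n$, for some sequence of rate functions, if and only if
\[
na_n\epsilon_n^2\to\infty .
\]
The tails may be two-sided and need not be regular in any sense. The moment assumption is necessary for this criterion.

Third, Theorem~\ref{thm:I} identifies all resolutions at which the function $I$ itself can be used. The case $\epsilon_n=1$ contains \eqref{eq:old}, without the monotonicity assumption.

As a consequence of Theorem~\ref{thm:main} we also find the error made when $\log\E e^{a_n\phi(\bar X_n)}$ is replaced by a variational formula, uniformly over bounded Lipschitz $\phi$. For the tail $\exp(-x^\alpha)$ the answers are collected below. All four are sharp for every $\alpha\in(0,1)$.
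\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cc}
 & admissible resolutions & order of the error\\ \hline
rate function $I$ & $\epsilon_n\gg n^{-(1-\alpha)/2}$ & $\log n+n^{2\alpha-1}$\\
best rate functions & $\epsilon_n\gg n^{-(1+\alpha)/2}$ & $\log n+n^{(2\alpha-1)/3}$
\end{tabular}
\end{center}
Random walks and vector-valued processes are not treated here.

As in \citet{BBRZ}, we separate the large jumps from the rest of the process. At these resolutions the rest is not negligible, and the number of relevant jumps is not bounded. The main step is an exponential moment bound for the action of the taut string around the small-jump part. The Brownian taut string was studied by \citet{LS}. Its duality with total variation penalties is known from \citet{MvdG}, and the recursion we use for the dual problem is that of \citet{Johnson}. We show that a Sobolev norm is a supermartingale along this recursion. Controlling the supremum of a likelihood ratio through the smoothness of its square root is an idea found in \citet{IH}. The limit on the resolution comes from small deviations, as studied by \citet{Mog}. A Gaussian precedent for the cube root in the table is the rate of clustering in Strassen's law \citep{Grill,Tal}.

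Section~\ref{sec:ldp} contains the three main theorems. Section~\ref{sec:impl} discusses error terms, Lipschitz functionals and the moment assumption. Section~\ref{sec:bc} gives an application to boundary crossing. The remaining proofs are in Section~\ref{sec:proofs}.

\section{Sample path LDPs}\label{sec:ldp}

Throughout, $\E X(1)=0$ and $\sigma^2=\sigma_0^2+\int x^2\nu(dx)\in(0,\infty)$, where $\sigma_0^2$ is the variance of the Brownian component. We write
\[
\bar\nu(y)=\nu\{x:|x|\ge y\},\qquad q_0(y)=-\log\bar\nu(y).
\]
Let $\D$ be the space of real c\`adl\`ag paths on $[0,1]$, let $\|\cdot\|$ be the supremum norm, and let
\[
d(\xi,\zeta)=\inf_\lambda\max\{\|\lambda-\mathrm{id}\|,\|\xi-\zeta\circ\lambda\|\},
\]
where $\lambda$ ranges over increasing homeomorphisms of $[0,1]$. If $d(\xi,\zeta)<\epsilon$, a suitable $\lambda$ matches the jumps of the two paths up to $\epsilon$ in time and $2\epsilon$ in size. Put $A^\epsilon=\{\xi:d(\xi,A)\le\epsilon\}$, and let $A^{-\epsilon}$ be the set of paths whose closed $\epsilon$-ball lies in $A$.

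Let $a_n\to\infty$, $\epsilon_n\in(0,1]$, and let $I_n:\D\to[0,\infty]$ be arbitrary functions. We say that $\bar X_n$ satisfies the \emph{extended LDP at resolution $\epsilon_n$}, with speed $a_n$ and rate functions $I_n$, if for every $\eta>0$ and every sequence of Borel sets $A_n$,
\begin{align}
\liminf_{n\to\infty}\frac{\log\P(\bar X_n\in A_n)}{a_n}&\ge-\limsup_{n\to\infty}\ \inf_{A_n^{-\eta\epsilon_n}}I_n,\label{eq:lower}\\
\limsup_{n\to\infty}\frac{\log\P(\bar X_n\in A_n)}{a_n}&\le-\liminf_{n\to\infty}\ \inf_{A_n^{\eta\epsilon_n}}I_n.\label{eq:upper}
\end{align}
The property becomes stronger as $\epsilon_n$ decreases. With $\epsilon_n=1$ and $I_n=I$ it implies \eqref{eq:old}, on taking $A_n=A$ and letting $\eta\downarrow0$. Applying \eqref{eq:upper} to sequences $A_n\in\{\emptyset,\D\}$ shows that $\inf_\D I_n\to0$. It follows that both bounds also hold along any subsequence: off the subsequence, take $A_n=\D$ in \eqref{eq:lower} and $A_n=\emptyset$ in \eqref{eq:upper}.

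\subsection{Non-asymptotic bounds for L\'evy processes}

Fix $R\ge\max\{1,2\sigma\}$. Write $X=Y+J$, where $J$ is the sum of the jumps of modulus greater than $R$. Then $Y$ and $J$ are independent. Let $\mu$ be the restriction of $\nu$ to $\{|x|>R\}$, and let $b=\E Y(1)=-\int x\,\mu(dx)$. Define
\begin{align*}
\Lambda(\theta)&=\log\E e^{\theta Y(1)}=b\theta+\frac{\sigma_0^2\theta^2}{2}+\int_{|x|\le R}(e^{\theta x}-1-\theta x)\,\nu(dx),\\
q(z)&=-\log\min\{\mu[z-1,z],\ \mu[z,z+1]\}.
\end{align*}
We have $q(z)=\infty$ for $|z|\le R$. For $|z|>R$, Chebyshev's inequality gives $q(z)\ge q_0(|z|)\ge1$. A star denotes the Legendre transform. Since $|b|\le\sigma^2/R$, we have $\Lambda(\pm1/R)\le2\sigma^2/R^2$, and therefore
\begin{equation}\label{eq:slope}
|v|\le R\Lambda^*(v)+2\sigma^2/R,\qquad v\in\R.
\end{equation}

Consider a path $\xi=f+\sum_{i=1}^Nx_i\one_{[t_i,1]}$, where $f$ is absolutely continuous, $f(0)=0$, $0\le N<\infty$, $x_i\ne0$ and $0=t_0<t_1<\dots<t_N<1$. Its \emph{action} is
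\begin{equation}\label{eq:action}
\cA(\xi)=\cA_{n,R}(\xi)=n\int_0^1\Lambda^*(\dot f)\,dt+\sum_{i=1}^Nc_i,
\qquad c_i=q(nx_i)+\log^+\frac1{n(t_i-t_{i-1})}.
\end{equation}
All other paths have infinite action. The last term in $c_i$ accounts for jumps that come in very quick succession. For $\delta\ge1$ and a path of finite action, define
\[
\cE(\xi)=1+n\bar\nu(R)+\frac{n+R^2\cA(\xi)}{\delta^2}+\sum_{i=1}^N\log\big(\delta+n|x_i|+c_i\big).
\]

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $\sigma$, such that for all $n\ge1$, $R\ge\max\{1,2\sigma\}$, $\delta\ge16R$ and all Borel sets $A\subseteq\D$,
\[
-\inf_{A^{-\delta/n}}(\cA+C\cE)\ \le\ \log\P(\bar X_n\in A)\ \le\ -\inf_{A^{\delta/n}}(\cA-C\cE).
\]
The infima are taken over paths of finite action.
\end{theorem}

The proof uses four lemmas, which are proved in Section~\ref{sec:proofs}. They concern unscaled paths on $[0,n]$. For absolutely continuous $f$ with $f(0)=0$, put $\cC(f)=\int_0^n\Lambda^*(\dot f)\,dt$; otherwise put $\cC(f)=\infty$.

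\begin{lemma}\label{lem:Yupper}
Let $r\ge4R$. There is a random variable $Z$, determined by $Y$, such that $\E e^Z\le1$ and, almost surely,
\[
\Big(1-\frac{2R^2}{r^2}\Big)\inf_{\|g-Y\|\le2r}\cC(g)\le Z+\frac{16\sigma^2n}{r^2}.
\]
\end{lemma}

\begin{lemma}\label{lem:Ylower}
Let $r\ge4R$ and $\cC(f)<\infty$. Then
\[
\log\P(\|Y-f\|\le3r)\ge-\cC(f)-\frac{24}{r^2}\big(8\sigma^2n+R^2\cC(f)\big).
\]
\end{lemma}

\begin{lemma}\label{lem:J}
For every closed interval $V$ of length one and every $s\in\R$,
\begin{equation}\label{eq:level}
\mu\{z\in V:q(z)\ge s\}\le2e^{-s}.
\end{equation}
Let $z_i$ and $t_i$ be the sizes and times of the successive jumps of $J$ in $[0,n]$, with $t_0=0$. Then $c_i=q(z_i)+\log^+(1/(t_i-t_{i-1}))$ is almost surely finite, and for $\delta\ge1$,
\[
\E e^{\Sigma}\le2e^{n/\delta^2},\qquad\text{where }\Sigma=\sum_i\big[c_i-\log(120\,\delta^2z_i^2c_i^4)\big].
\]
\end{lemma}

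The last lemma makes room for a jump even at a time where the continuous part is steep.

\begin{lemma}\label{lem:room}
Let $\cC(f)<\infty$ and $0=t_0<\dots<t_N<n$. There are a path $\tilde f$ with $\cC(\tilde f)=\cC(f)$, numbers $\cC_i\ge0$ with $\sum_i\cC_i\le\cC(f)$, and intervals $U_i\subseteq(t_{i-1},t_i)$ of length at least
\[
\frac{\min\{1,t_i-t_{i-1}\}}{4+2\cC_i},
\]
with the following property. For any $u_i\in U_i$, $1\le i\le N$, there is an increasing homeomorphism $\lambda$ of $[0,n]$ such that $\lambda(u_i)=t_i$, $\|\lambda-\mathrm{id}\|\le1$ and $\|\tilde f-f\circ\lambda\|\le3R$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We identify a path $\xi$ on $[0,n]$ with $\xi(n\,\cdot)/n\in\D$. This divides $J_1$ distances by $n$. Put $r=\delta/4$.

Suppose $\bar X_n\in A$. Every path $g+J$ with $\|g-Y\|\le2r$ then belongs to $A^{\delta/n}$. If $\cC(g)<\infty$, its action is $\cC(g)+\sum_ic_i$. By Lemma~\ref{lem:Yupper} and the definition of $\Sigma$, there is $C'=C'(\sigma)$ such that
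\[
Z+\Sigma\ge\inf_{A^{\delta/n}}(\cA-C'\cE)\qquad\text{almost surely on }\{\bar X_n\in A\}.
\]
By independence, $\E e^{Z+\Sigma}\le2e^{n/\delta^2}$. Since $\cE\ge1+n/\delta^2$, Markov's inequality gives the upper bound with $C=C'+1$.

For the lower bound, let $\xi=f+\sum_{i=1}^Nz_i\one_{[t_i,n]}$ have finite action, and apply Lemma~\ref{lem:room}. Let $F$ be the event that $J$ has exactly $N$ jumps in $[0,n]$, at times $u_i\in U_i$, with sizes
\[
z_i'\in[z_i-1,z_i]\ \text{ if }\sum_{j<i}(z_j'-z_j)\ge0,\qquad z_i'\in[z_i,z_i+1]\ \text{ otherwise}.
\]
On $F$ all partial sums of $z_i'-z_i$ lie in $[-1,1]$. Integrating over the sizes one at a time, starting from the last, gives
\[
\P(F)\ge e^{-n\bar\nu(R)}\prod_{i=1}^N|U_i|e^{-q(z_i)}\ge e^{-n\bar\nu(R)}\prod_{i=1}^N\frac{e^{-c_i}}{4+2\cC_i}.
\]
Moreover, $\log(4+2\cC_i)\le2\log\delta+2\cC_i/\delta^2$. On $F\cap\{\|Y-\tilde f\|\le3r\}$ we have
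\[
\|X-\xi\circ\lambda\|\le3r+3R+1\le\delta.
\]
By independence and Lemma~\ref{lem:Ylower}, the closed ball of radius $\delta/n$ around $\xi$ in $\D$ has probability at least $\exp(-\cA(\xi)-C\cE(\xi))$. If $\xi\in A^{-\delta/n}$, this ball lies in $A$.
\end{proof}

\subsection{Extended LDP at the optimal resolution}

The variable $X(1)$ has moments of all orders exactly when $\nu$ does outside $[-1,1]$, that is, when $q_0(y)/\log y\to\infty$.

\begin{theorem}\label{thm:res}
Suppose that $X(1)$ has moments of all orders. Let $a_n\to\infty$ with $a_n=O(n)$. There exist rate functions for which $\bar X_n$ satisfies the extended LDP at resolution $\epsilon_n$ with speed $a_n$ if and only if
\begin{equation}\label{eq:crit}
na_n\epsilon_n^2\to\infty .
\end{equation}
In that case one may take $I_n=\cA_{n,R_n}/a_n$, for any $R_n\to\infty$ with $\sqrt{n/a_n}\le R_n=o(n\epsilon_n)$.
\end{theorem}

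Necessity comes from a bound on small balls which is uniform in the center.

\begin{lemma}\label{lem:ball}
There is $c>0$, depending on the law of $X$, such that for all $n\ge1$, $\delta\ge1$ and $\xi\in\D$,
\[
\P\big(d(\bar X_n,\xi)\le\delta/n\big)\le2e^{-cn/\delta^2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Assume \eqref{eq:crit}. A possible choice of $R_n$ is the geometric mean of $\sqrt{n/a_n}$ and $n\epsilon_n$. Fix $\eta>0$ and put $\delta=\min\{\eta n\epsilon_n,R_n^2\}$. Then $R_n/\delta\to0$, and both $n/\delta^2$ and $n\bar\nu(R_n)$ are $o(n/R_n^2)$, hence $o(a_n)$. Each jump of a path of finite action satisfies $n|x_i|>R_n\ge\sqrt\delta$ and $c_i\ge q_0(n|x_i|)$. The moment assumption therefore gives $\log(\delta+n|x_i|+c_i)\le o(1)c_i$ uniformly. Thus
\begin{equation}\label{eq:small}
\cE\le o(1)(a_n+\cA)
\end{equation}
uniformly over paths of finite action. Now Theorem~\ref{thm:main} yields \eqref{eq:lower} and \eqref{eq:upper}.

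Conversely, suppose these two bounds hold for some $I_n$. Choose $\xi_n$ with $I_n(\xi_n)\to0$. By \eqref{eq:lower},
\[
\log\P(d(\bar X_n,\xi_n)\le\epsilon_n)=o(a_n).
\]
Suppose $na_n\epsilon_n^2\le M$ along a subsequence. Increase $M$ so that $\delta=\sqrt{Mn/a_n}\ge1$. Along the subsequence, Lemma~\ref{lem:ball} bounds the same probability by $2e^{-ca_n/M}$, a contradiction.
\end{proof}

\subsection{Extended LDP for Weibull increments}

We now make the following assumption.
\begin{itemize}
\item[A1.] The measure $\nu$ is carried by $(0,\infty)$, and $q_0(x)=L(x)x^\alpha$ for large $x$, where $0<\alpha<1$ and $L$ is slowly varying.
\end{itemize}
Under A1, the speed $a_n$ is any sequence asymptotic to $L(n)n^\alpha$, and we put
\[
R_n=\sqrt{n/a_n},\qquad\cA_n=\cA_{n,R_n}.
\]
By Theorem~\ref{thm:res}, the rate functions $\cA_n/a_n$ work at every resolution satisfying \eqref{eq:crit}. The next theorem says when they can be replaced by \eqref{eq:I}.

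\begin{theorem}\label{thm:I}
Under A1, $\bar X_n$ satisfies the extended LDP at resolution $\epsilon_n$ with speed $a_n$ and rate function $I$ if and only if
\begin{itemize}
\item[(i)] $n\epsilon_n^2/a_n\to\infty$, and
\item[(ii)] for every $\eta\in(0,1)$, uniformly in $\eta n\epsilon_n\le z\le n/\eta$,
\[
-\log\nu[z,z+\eta n\epsilon_n]=(1+o(1))\,a_n(z/n)^\alpha .
\]
\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec:proofI}. For $\epsilon_n=1$, both conditions follow from the uniform convergence theorem for slowly varying functions \citep[Theorem~1.2.1]{BGT}. So \eqref{eq:old} holds under A1 alone. If $q_0(x)=x^\alpha$ for large $x$, the conditions reduce to $\epsilon_nn^{(1-\alpha)/2}\to\infty$. The slowly varying factor matters: if $q_0(x)=x^\alpha\log x$ for large $x$, they reduce to $\epsilon_n=n^{-o(1)}$.

\section{Implications and further discussion}\label{sec:impl}

\subsection{The error in the Laplace principle}

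Fix $K\ge3$. Let $\mathcal F$ be the class of $K$-Lipschitz functions $\phi:(\D,d)\to[-K,K]$. For any functional $B:\D\to(-\infty,\infty]$, define
\[
\err_n(B)=\sup_{\phi\in\mathcal F}\Big|\log\E e^{a_n\phi(\bar X_n)}-\sup_\D(a_n\phi-B)\Big|.
\]
In the next two theorems the implied constants depend on $K$ and on the law of $X$. Their proofs are in Section~\ref{sec:proofL}.

\begin{theorem}\label{thm:lap}
Under A1, as $n\to\infty$,
\[
\err_n(\cA_n)\asymp\inf_B\err_n(B)\asymp\log n+(a_n^2/n)^{1/3}.
\]
\end{theorem}

So no functional improves on \eqref{eq:action} by more than a constant factor. To assess $I$ with the same precision we need local information on the tail.
\begin{itemize}
\item[A1$'$.] The measure $\nu$ is carried by $(0,\infty)$, and $-\log\nu[x,x+1]=x^\alpha+O(\log x)$ as $x\to\infty$, where $0<\alpha<1$.
\end{itemize}
This implies A1 with $L\to1$, and we take $a_n=n^\alpha$. Define
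\[
\cB_n(f+\zeta)=\frac n{2\sigma^2}\int_0^1\dot f^2\,dt+n^\alpha I(\zeta)
\]
when $f$ is absolutely continuous, $f(0)=0$ and $I(\zeta)<\infty$. Put $\cB_n=\infty$ on all other paths.

\begin{theorem}\label{thm:lapI}
Under A1$'$,
\[
\err_n(n^\alpha I)\asymp\log n+n^{2\alpha-1},\qquad
\err_n(\cB_n)=O\big(\log n+n^{(2\alpha-1)/3}+n^{3\alpha-2}\big).
\]
\end{theorem}

Thus $n^\alpha I$ has the optimal order of accuracy exactly when $\alpha\le1/2$. With the Gaussian term added, the order is optimal for all $\alpha\le5/7$.

\subsection{Lipschitz functions of L\'evy processes}

Let $\phi:\D\to\R$ be Lipschitz, and put $F(y)=\inf\{I(\xi):\phi(\xi)\ge y\}$. This function is non-decreasing, so the following corollary applies at almost every level where it is finite.

\begin{corollary}\label{cor:lip}
Assume A1$'$. If $F$ is finite near $y$ and differentiable at $y$, then
\[
\log\P(\phi(\bar X_n)\ge y)=-n^\alpha F(y)+O(\log n+n^{2\alpha-1}).
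\]
\end{corollary}

\begin{proof}
Since $F\ge0$, there is $\kappa>0$ such that $F(y-t)\ge F(y)-\kappa t$ for all $t\ge0$, and $F(y+t)\le F(y)+\kappa t$ for small $t\ge0$. Put $M=F(y)+1$ and
\[
\psi_0=-\min\{M,\kappa(y-\phi)^+\},\qquad\psi_1=-\min\{M,(\kappa+1)(y+t-\phi)^+\}.
\]
Both functions belong to $\mathcal F$ for some $K$ that does not depend on $t$. Let $D$ be a constant multiple of $\log n+n^{2\alpha-1}$ bounding $\err_n(n^\alpha I)$ for this $K$. Take $t=3D/a_n$, which tends to zero.

We have $\sup(\psi_0-I)\le-F(y)$ and $\sup(\psi_1-I)\ge-F(y+t)$. Therefore
\[
\P(\phi(\bar X_n)\ge y)\le\E e^{a_n\psi_0(\bar X_n)}\le e^{-a_nF(y)+D},\qquad
\E e^{a_n\psi_1(\bar X_n)}\ge e^{-a_nF(y)-(3\kappa+1)D}.
\]
On $\{\phi<y\}$ we have $e^{a_n\psi_1}\le e^{-a_nM}+e^{-3(\kappa+1)D}e^{a_n\psi_0}$. This event contributes at most $e^{-a_nM}+e^{-a_nF(y)-(3\kappa+2)D}$ to the last expectation, which is a vanishing fraction of it. Since $\psi_1\le0$, the lower bound follows.
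\end{proof}

\subsection{Necessity of the moment assumption}

\begin{proposition}
Suppose that $X(1)$ has finite variance and some infinite moment. Let $a_n=\log n$ and $\epsilon_n=n^{-1/2}$, so that \eqref{eq:crit} holds. Then the extended LDP at resolution $\epsilon_n$ fails for every sequence of rate functions.
\end{proposition}

\begin{proof}
For some $p$, the sequence $2^{kp}\bar\nu(2^k)$ is unbounded. If $k$ is a large record index and $n=2^k$, then $\bar\nu(n)\ge n^{-p}$ and $\bar\nu(n/2)\le2^p\bar\nu(n)$. Let $A$ be the set of paths with a jump of modulus at least one. Along a subsequence of these $n$, for some finite $c$,
\[
\P(\bar X_n\in A)\sim n\bar\nu(n)=n^{-c+o(1)}.
\]
Suppose the principle holds. By \eqref{eq:upper}, along a further subsequence there are $\xi_n\in A^{\epsilon_n}$ with $I_n(\xi_n)\le c+o(1)$. By \eqref{eq:lower}, the $\epsilon_n$-ball around $\xi_n$ has probability at least $n^{-c-o(1)}$. However, every path in this ball has a jump of modulus at least $1/2$ in a fixed interval of length $4\epsilon_n$. Its probability is thus at most $4\epsilon_nn\bar\nu(n/2)\le n^{-c-1/2+o(1)}$, a contradiction.
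\end{proof}

\section{Boundary crossing with moderate jumps}\label{sec:bc}

Motivated by reinsurance, \citet{BBRZ} find the leading logarithmic term of
\[
p_n=\P\Big(\sup_t\bar X_n(t)\ge c,\ \sup_t|\bar X_n(t)-\bar X_n(t-)|\le\beta\Big),\qquad0<\beta<c.
\]
We can add an error term. Assume A1$'$, suppose that $c/\beta$ is not an integer, and put $k=\lfloor c/\beta\rfloor$. The event is $\{\phi(\bar X_n)\ge0\}$ for the $2$-Lipschitz function
\[
\phi(\xi)=\min\Big\{\sup_t\xi(t)-c,\ \beta-\sup_t|\xi(t)-\xi(t-)|\Big\}.
\]
Here $F(y)$ is the minimum of $\sum x_i^\alpha$ subject to $\sum x_i\ge c+y$ and $0\le x_i\le\beta-y$. As shown in that paper, concavity makes it optimal to give all jumps but one the largest permitted size. For $y$ near zero this gives
\[
F(y)=k(\beta-y)^\alpha+\big(c+y-k(\beta-y)\big)^\alpha,
\]
which is differentiable at zero. By Corollary~\ref{cor:lip},
\[
\log p_n=-n^\alpha\big(k\beta^\alpha+(c-k\beta)^\alpha\big)+O(\log n+n^{2\alpha-1}).
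\]
For $\alpha\le1/2$, this determines $p_n$ up to a power of $n$.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Lemmas~\ref{lem:Yupper} and~\ref{lem:Ylower}}

Both proofs use the dual description of the taut string. Let $H:\R\to\R$ be convex and differentiable. Let $h=n/m$, and let $y_1,\dots,y_m$ satisfy $H^*(y_k/h)<\infty$. For $\theta\in\R^m$, with $\theta_{m+1}=0$, define
\[
V(\theta)=\sum_{k=1}^m|\theta_k-\theta_{k+1}|,\qquad
\Phi(\theta)=\sum_{k=1}^m\big(\theta_ky_k-hH(\theta_k)\big)-rV(\theta).
\]

\begin{lemma}\label{lem:dual}
The function $\Phi$ has a maximizer $\theta$. Let $g$ be the continuous path with $g(0)=0$ and slope $H'(\theta_k)$ on $((k-1)h,kh)$. Then
\[
|g(kh)-(y_1+\dots+y_k)|\le r\quad(1\le k\le m),\qquad\int_0^nH^*(\dot g)\,dt=\max\Phi .
\]
\end{lemma}

\begin{proof}
The maximum is attained because $\Phi\le\sum_khH^*(y_k/h)-rV$ and $V$ is a norm. Adding $t$ to each of $\theta_1,\dots,\theta_k$ changes $V$ by at most $|t|$. Letting $t\to0$ from either side gives the first assertion. Differentiating $\Phi(t\theta)$ at $t=1$ gives $\sum_k\theta_k(y_k-hH'(\theta_k))=rV(\theta)$. Hence $\Phi(\theta)=\sum_kh(\theta_kH'(\theta_k)-H(\theta_k))$, which is the second assertion.
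\end{proof}

The function $\Lambda''(\theta)=\sigma_0^2+\int_{|x|\le R}x^2e^{\theta x}\nu(dx)$ is convex, and $|\Lambda'''|\le R\Lambda''$. Also,
\begin{equation}\label{eq:var}
\Lambda''(\theta)\le8\sigma^2+R^2\big(\theta\Lambda'(\theta)-\Lambda(\theta)\big).
\end{equation}
To see this, split the integral at $\theta x=2$. The function $ue^u-e^u+1$ is non-negative, and it is at least $e^u$ for $u\ge2$.

\begin{proof}[Proof of Lemma~\ref{lem:Yupper}]
Take the convex function $H=\Lambda+2\Lambda''/r^2$, and let $y_k=Y(kh)-Y((k-1)h)$. Chernoff's inequality gives $\P(h\Lambda^*(y_k/h)>s)\le2e^{-s}$. Hence $H^*(y_k/h)\le\Lambda^*(y_k/h)<\infty$ almost surely. We first prove that, for every $m$,
\begin{equation}\label{eq:key}
\E e^{\max\Phi}\le1 .
\end{equation}

For a concave function $W:\R\to\R$, put
\[
\Psi(W)=\int_\R e^{W}\big((W')^2+r^2\big)\,d\theta,\qquad
\widehat W(\theta)=\sup_{s\in\R}\{W(s)-r|\theta-s|\}.
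\]
If $\Psi(W)<\infty$, then $W\to-\infty$ at $\pm\infty$, the function $\widehat W$ is finite and concave, and
\begin{equation}\label{eq:Psi}
4r\max e^W\le\Psi(W),\qquad\Psi(\widehat W)\le\Psi(W).
\end{equation}
The first inequality follows from $(W')^2+r^2\ge2r|W'|$ and $\int e^W|W'|=2\max e^W$. For the second, note that $\widehat W=W$ on the interval where $W$ has a supergradient in $[-r,r]$. If this interval has a finite right endpoint $s$, then $\widehat W(\theta)=W(s)-r(\theta-s)$ for $\theta>s$. The half-line $(s,\infty)$ contributes exactly $2re^{W(s)}$ to $\Psi(\widehat W)$. It contributes at least $2r\int_s^\infty e^W|W'|=2re^{W(s)}$ to $\Psi(W)$. A finite left endpoint is treated in the same way.

Now set $S_m(\theta)=-r|\theta|$, and for $k=m,m-1,\dots,1$ define
\[
W_k(\theta)=S_k(\theta)+\theta y_k-hH(\theta),\qquad S_{k-1}=\widehat{W_k}.
\]
Maximizing $\Phi$ successively over $\theta_m,\dots,\theta_1$ shows that $\max\Phi=\sup W_1$. The function $S_k$ depends only on $y_{k+1},\dots,y_m$, so it is independent of $y_k$. Put $u(\theta)=h\Lambda''(\theta)/r^2$. Then $hH=h\Lambda+2u$ and $|u'|\le ru/4$. Under the weight $e^{\theta y_k-h\Lambda(\theta)}$, the variable $y_k$ has mean $h\Lambda'(\theta)$ and variance $r^2u(\theta)$. Thus, for almost every $\theta$,
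\begin{align*}
\E\big[e^{W_k}\big((W_k')^2+r^2\big)\,\big|\,S_k\big]
&=e^{S_k-2u}\big[(S_k'-2u')^2+r^2+r^2u\big]\\
&\le e^{S_k-2u}(1+u)\Big(1+\frac{2|u'|}r\Big)^2\big((S_k')^2+r^2\big)\\
&\le e^{S_k}\big((S_k')^2+r^2\big).
\end{align*}
The middle line uses the triangle inequality in $\R^2$, and the last uses $(1+u)(1+u/2)^2\le e^{2u}$. Integrating in $\theta$ and using \eqref{eq:Psi}, we obtain by backward induction
\[
\E\Psi(S_{k-1})\le\E\Psi(W_k)\le\E\Psi(S_k)\le\Psi(S_m)=4r.
\]
The first inequality of \eqref{eq:Psi}, applied to $W_1$, proves \eqref{eq:key}.

Next we compare $H^*$ with $\Lambda^*$. By concavity, the supremum defining $\Lambda^*(v)$ may be restricted to those $\theta$ with $\theta(v-\Lambda'(\theta))\ge0$. For them, \eqref{eq:var} gives $\Lambda''(\theta)\le8\sigma^2+R^2(\theta v-\Lambda(\theta))$. Hence
\begin{equation}\label{eq:Hstar}
H^*\ge(1-2R^2/r^2)\Lambda^*-16\sigma^2/r^2 .
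\end{equation}

Finally, let $Z=\liminf_{m\to\infty}\max\Phi$. Fatou's lemma gives $\E e^Z\le1$. The path $g$ of Lemma~\ref{lem:dual} is within $r$ of the linear interpolation of $Y$ on the grid. Since $Y$ is c\`adl\`ag with jumps of modulus at most $R<r$, this interpolation is within $r$ of $Y$ for all large $m$. Lemma~\ref{lem:dual} and \eqref{eq:Hstar} complete the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Ylower}]
Choose $m$ so that $f$ is within $r$ of its linear interpolation on the grid, and put $y_k=f(kh)-f((k-1)h)$. By Jensen's inequality, $\sum_kh\Lambda^*(y_k/h)\le\cC(f)$. Take $\theta$ and $g$ from Lemma~\ref{lem:dual} with $H=\Lambda$. Then $\|g-f\|\le2r$ and
\begin{equation}\label{eq:gain}
\cC(g)+rV(\theta)=\sum_k\big(\theta_ky_k-h\Lambda(\theta_k)\big)\le\cC(f).
\end{equation}
Define a probability measure $\Q$ by
\[
\log\frac{d\Q}{d\P}=\sum_k\Big(\theta_k\big[Y(kh)-Y((k-1)h)\big]-h\Lambda(\theta_k)\Big).
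\]
With $M=Y-g$, summation by parts turns the right side into $\cC(g)+\sum_k(\theta_k-\theta_{k+1})M(kh)$. By \eqref{eq:gain},
\begin{equation}\label{eq:tilt}
\P(\|Y-f\|\le3r)\ge e^{-\cC(f)}\,\Q(\|M\|\le r).
\end{equation}
Under $\Q$ the process $M$ has independent increments. On the $k$th grid interval it is a centered L\'evy process with jumps bounded by $R$ and variance $\Lambda''(\theta_k)$ per unit time. Let $v(t)$ be the $\Q$-variance of $M(t)$. By \eqref{eq:var} and \eqref{eq:gain},
\[
v(n)\le8\sigma^2n+R^2\cC(f).
\]

Let $\psi(x)=((1-x^2/r^2)^+)^3$. This function is $C^2$, and $\psi''\ge-6/r^2$ everywhere. Moreover $\psi''\ge0$ for $|x|\ge r/\sqrt5$. Let $\mathcal L_k$ be the generator of $M$ on the $k$th interval. If $|x|\ge0.7r$, then $\psi$ is convex on $[x-R,x+R]$, so $\mathcal L_k\psi(x)\ge0$. If $|x|<0.7r$, then $\psi(x)\ge1/8$, and Taylor's formula gives $\mathcal L_k\psi(x)\ge-3\Lambda''(\theta_k)/r^2$. In both cases
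\[
\mathcal L_k\psi\ge-24\Lambda''(\theta_k)\psi/r^2.
\]
So $e^{24v(t)/r^2}\psi(M(t))$ is a bounded $\Q$-submartingale starting at one. It vanishes when $|M|$ first reaches or exceeds $r$. Optional stopping gives $\Q(\|M\|\le r)\ge e^{-24v(n)/r^2}$. Substitute this in \eqref{eq:tilt}.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:J}, \ref{lem:room} and~\ref{lem:ball}}

\begin{proof}[Proof of Lemma~\ref{lem:J}]
Let $V=[a,a+1]$. If $z\in V$ and $q(z)\ge s$, then $\mu[a,z]\le e^{-s}$ or $\mu[z,a+1]\le e^{-s}$. The points with the first property form an increasing union of intervals $[a,z]$, so they have mass at most $e^{-s}$. The same holds for the second property. This proves \eqref{eq:level}, and shows that $q<\infty$ holds $\mu$-almost everywhere. Splitting according to the integer parts of $|z|$ and $q(z)$, both of which are at least one, gives
\[
\int\frac{e^{q(z)}}{z^2q(z)^2}\,\mu(dz)\le2\sum_{k\ge1}\frac1{k^2}\sum_{j\ge1}\frac{2e}{j^2}<30 .
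\]
Put $\kappa(s)=\log^+(1/s)$. Then
\[
\int_0^\infty\frac{e^{\kappa(s)-s/\delta^2}}{(1+\kappa(s))^2}\,ds\le1+\delta^2\le2\delta^2.
\]
Write $s_i=t_i-t_{i-1}$, and note that $c_i^4\ge q(z_i)^2(1+\kappa(s_i))^2$. On the event of exactly $N$ jumps, the joint law of $(s_i,z_i)_{i\le N}$ is bounded by
\[
\one_{\{s_1+\dots+s_N\le n\}}\prod_i ds_i\,\mu(dz_i)\le e^{n/\delta^2}\prod_ie^{-s_i/\delta^2}ds_i\,\mu(dz_i).
\]
This event therefore contributes at most $e^{n/\delta^2}2^{-N}$ to $\E e^\Sigma$. Sum over $N\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:room}]
Put $w_i=\frac12\min\{1,t_i-t_{i-1}\}$ and $\cC_i=\int_{t_i-w_i}^{t_i}\Lambda^*(\dot f)\,dt$. By \eqref{eq:slope}, the variation of $f$ on $[t_i-w_i,t_i]$ is at most $R(1+\cC_i)$. Divide this interval into $\lceil1+\cC_i\rceil$ equal parts. On one of them, say $[s_i,s_i+l_i]$, the variation is at most $R$. The interval $U_i=(t_i-l_i,t_i)$ has the required length.

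To obtain $\tilde f$, move the piece of $\dot f$ on $[s_i,s_i+l_i]$ to $U_i$, and shift the piece on $[s_i+l_i,t_i]$ to the left by $l_i$. This rearrangement preserves $\cC$, and $\tilde f=f$ outside the intervals $(s_i,t_i)$. Let $\gamma(t)=\min\{t+l_i,t_i\}$ on $[s_i,t_i]$, and $\gamma(t)=t$ elsewhere. Then $\|\tilde f-f\circ\gamma\|\le R$.

Given $u_i\in U_i$ and a small $\eta>0$, let $\lambda$ be the identity outside the disjoint intervals $[s_i-\eta,t_i+\eta]$. On the $i$th of these, let it interpolate linearly between
\[
(s_i-\eta,s_i-\eta),\quad(s_i,s_i+l_i-\eta),\quad(t_i-l_i,t_i-\eta),\quad(u_i,t_i),\quad(t_i+\eta,t_i+\eta).
\]
The second and third points may coincide. On $[s_i,t_i+\eta]$ we have $|\lambda-\gamma|\le\eta$. On $[s_i-\eta,s_i)$ both maps take values in $[s_i-\eta,s_i+l_i]$. By continuity of $f$, for small $\eta$ we get $\|f\circ\lambda-f\circ\gamma\|\le2R$. Also $\|\lambda-\mathrm{id}\|\le\frac12+2\eta\le1$.
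\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Let $p$ be the probability in question, and let $X'$ be an independent copy of $X$. With probability $p^2$ both scaled processes lie in the ball. In that case their distance is less than $3\delta/n$, so for $3\delta\le t\le n-3\delta$,
\[
|X(t)-X'(t)|\le3\delta+\omega(t),\qquad\omega(t)=\sup_{|s-t|\le3\delta}|X'(s)-X'(t)|.
\]
Put $\ell=M\delta^2$ with $M\ge3$, and take $\lfloor n/(3\ell)\rfloor$ consecutive blocks of length $3\ell$ in $[0,n]$. For the middle third $[t,t+\ell]$ of each block we must have
\begin{equation}\label{eq:block}
|(X-X')(t+\ell)-(X-X')(t)|\le6\delta+\omega(t)+\omega(t+\ell).
\end{equation}
These events depend on increments in different blocks, so they are independent. Kolmogorov's inequality gives $M_1=M_1(\sigma)$ with $\P(\omega(t)>M_1\delta)\le1/8$ for all $\delta\ge1$. By the central limit theorem we can then fix $M$ so large that
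\[
\P\big(|X(\ell)-X'(\ell)|\le(6+2M_1)\sqrt{\ell/M}\big)\le1/4\qquad\text{for all }\ell\ge M.
\]
Each event \eqref{eq:block} now has probability at most $1/2$. Hence $p^2\le2^{-\lfloor n/(3\ell)\rfloor}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:I}}\label{sec:proofI}

We use two facts here and in the next subsection. First, by Potter's bounds \citep[Theorem~1.5.6]{BGT}, there is $z_0$ such that $q_0(z)/q_0(y)\ge\frac12(z/y)^{(1+\alpha)/2}$ for $z_0\le z\le y$. So for each $M$ there is $\beta\in(0,1)$ with
\begin{equation}\label{eq:potter}
q_0(z)/z\ge Mq_0(y)/y\qquad\text{whenever }z_0\le z\le\beta y.
\end{equation}
Second, $N<n-1$ jump times can be separated by the substitution
\begin{equation}\label{eq:sep}
t_i\longmapsto\Big(1-\frac{N+1}n\Big)t_i+\frac in .
\end{equation}
It moves each time by at most $(N+1)/n$, and it makes all the $\log^+$ terms in \eqref{eq:action} vanish.

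\medskip\noindent\emph{Sufficiency.}
By (i), $1/R_n=o(\epsilon_n)$ and $n\epsilon_n/\sqrt n\to\infty$. In particular Theorem~\ref{thm:res} applies, with $I_n=\cA_n/a_n$. By the triangle inequality, its conclusion transfers to $I$ once we prove the following for fixed $c<\infty$ and $\eta\in(0,1)$, and for all large $n$.
\begin{itemize}
\item[(a)] Every $\xi$ with $I_n(\xi)\le c$ is within $2\eta\epsilon_n$ of a path $\zeta$ with $I(\zeta)\le c+o(1)$.
\item[(b)] Every $\zeta$ with $I(\zeta)\le c$ is within $2\eta\epsilon_n$ of a path $\xi$ with $I_n(\xi)\le c+o(1)$.
\end{itemize}
Here the $o(1)$ terms are uniform in the path. Put $y=\eta n\epsilon_n$. If $j$ is a path of the form \eqref{eq:I}, its \emph{rounding} $[j]=(y/n)\lfloor nj/y\rfloor$ satisfies
\begin{equation}\label{eq:round}
\|j-[j]\|\le\eta\epsilon_n,\qquad I([j])\le(y/n)^{\alpha-1}j(1).
\end{equation}

To prove (a), delete the continuous part of $\xi$. By \eqref{eq:slope} its norm is at most $(c+2\sigma^2)/R_n=o(\epsilon_n)$. Take $\beta$ from \eqref{eq:potter} with $M=1$. Let $j$ collect the jumps with $nx_i\le\beta y$, and replace $j$ by $[j]$. Regular variation and (ii) give
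\[
q_0(y)\sim-\log\nu[y,2y]\sim a_n(y/n)^\alpha.
\]
Since $nx_i>R_n\ge z_0$, it follows from \eqref{eq:round} and \eqref{eq:potter} that
\[
a_nI([j])\le(1+o(1))\frac{q_0(y)}y\sum_{nx_i\le\beta y}nx_i\le(1+o(1))\sum_{nx_i\le\beta y}q(nx_i).
\]
The remaining jumps are bounded, because $q_0(nx_i)\le ca_n$. Thus (ii) applies to them with some fixed $\eta'>0$, and
\[
q(nx_i)\ge-\log\nu[nx_i,nx_i+\eta'n\epsilon_n]=(1+o(1))a_nx_i^\alpha.
\]
Adding these estimates proves (a).

To prove (b), let $j$ collect the jumps of $\zeta$ smaller than $y/n$, and replace $j$ by $[j]$. By \eqref{eq:round}, this does not increase $I$. The new path has $N\le c(\eta\epsilon_n)^{-\alpha}=o(n\epsilon_n)$ jumps, of sizes $z_i/n$ with $y\le z_i\le c^{1/\alpha}n$. By (ii), each of the intervals $[z_i-y/2,z_i]$ and $[z_i,z_i+y/2]$ has $\mu$-mass at least $\exp(-(1+o(1))a_n(z_i/n)^\alpha)$. Each is covered by at most $n$ unit intervals, and $\log n=o(a_n(y/n)^\alpha)$. By \eqref{eq:level}, each therefore contains a point $z_i'$ with
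\[
q(z_i')\le(1+o(1))a_n(z_i/n)^\alpha .
\]
Replace $z_i$ by $z_i'$ in chronological order. Use the left interval when the error accumulated so far is non-negative, and the right interval otherwise. This changes the path by at most $\eta\epsilon_n/2$. Finally apply \eqref{eq:sep} and add the drift $bt$, which has zero action. These two steps change the path by $o(\epsilon_n)$. This proves (b).

\medskip\noindent\emph{Necessity of (i).}
Suppose $\epsilon_n\le M/R_n$ along a subsequence, and put $A_n=\{\xi:\xi(1)\le-2M/R_n\}$. Along this subsequence $I=\infty$ on $A_n^{\epsilon_n}$. So \eqref{eq:upper} forces $a_n^{-1}\log\P(\bar X_n\in A_n)\to-\infty$.

On the other hand, $\Lambda''$ is bounded away from zero on $[-1,0]$, uniformly in large $n$, and $\Lambda'(0)=b=o(1/R_n)$. Hence $v=-3M/R_n$ equals $\Lambda'(\theta)$ for some $\theta=O(1/R_n)$, and
\[
\Lambda^*(v)\le\theta(v-b)=O(R_n^{-2}).
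\]
The path $t\mapsto vt$ thus has action $O(a_n)$, and it belongs to $A_n^{-M/R_n}$. Theorem~\ref{thm:res} at resolution $1/R_n$ gives $\log\P(\bar X_n\in A_n)\ge-O(a_n)$, a contradiction.

\medskip\noindent\emph{Necessity of (ii).}
We may now use (i). Put $y=\eta n\epsilon_n$, take any sequence $z=z_n\in[y,n/\eta]$, and let
\[
p=\nu[z,z+y],\qquad N=\lceil(n/z)^\alpha\rceil=O(n^{\alpha/2}).
\]
It suffices to argue along subsequences on which the bounded sequence $N(z/n)^\alpha$ has a limit $s\ge1$. Fix $\beta\in(0,1/2)$.

Let $A_n$ be the set of paths with at least $N$ jumps of size at least $z/n$. On its $\beta y/(3n)$-enlargement, $I\ge(1-\beta)^\alpha s-o(1)$. Also
\[
\P(\bar X_n\in A_n)\ge e^{-np}(np)^N/N!\ge(1-o(1))p^N.
\]
So \eqref{eq:upper} gives $\limsup N\log p/a_n\le-(1-\beta)^\alpha s$.

Next take a step path with $N$ jumps of size $(z+\beta y)/n$ in $(0,1)$. Its rate is at most $(1+\beta)^\alpha s+o(1)$. Every path within $\beta y/(3n)$ of it has $N$ jumps with sizes in $[z/n,(z+y)/n]$. For $\bar X_n$ this has probability at most $(np)^N$. Since $N\log n=o(a_n)$, \eqref{eq:lower} gives $\liminf N\log p/a_n\ge-(1+\beta)^\alpha s$. Letting $\beta\downarrow0$ proves (ii). \qed

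\subsection{Proofs of Theorems~\ref{thm:lap} and~\ref{thm:lapI}}\label{sec:proofL}

\begin{proof}[Proof of Theorem~\ref{thm:lap}]
Put $\tau_n=(a_n^2/n)^{1/3}$, $e_n=\log n+\tau_n$ and $\delta=(n^2/a_n)^{1/3}$. Then
\[
n/\delta^2=a_n\delta/n=\tau_n,\qquad\delta/R_n\to\infty,\qquad n\bar\nu(R_n)\to0.
\]
Since $q_0(R_n)/\log n\to\infty$, we again have $\log(\delta+nx_i+c_i)\le o(1)c_i$ uniformly, and \eqref{eq:small} holds.

\emph{The error of $\cA_n$.} All estimates in this part are uniform in $\phi\in\mathcal F$. Let $G=a_n\phi-\cA_n$ and $G^*=\sup G$. The path $t\mapsto bt$ shows that $G^*\ge-Ka_n$. By \eqref{eq:potter}, there is $x_0>0$ such that $c_i\ge2Ka_nx_i$ whenever $x_i\le x_0$ and $n$ is large. For $\xi$ of finite action, let $\xi^\circ$ be obtained by deleting these jumps, and let $S(\xi)$ be the sum of their costs $c_i$. Deleting jumps can only lengthen the remaining gaps, so
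\begin{equation}\label{eq:prune}
G(\xi^\circ)\ge G(\xi)+S(\xi)/2 .
\end{equation}
If $\cA_n(\xi)\le5Ka_n$, then $\xi$ has $O(1)$ jumps larger than $x_0$, each of size $O(1)$. With $C$ from Theorem~\ref{thm:main}, such a path therefore satisfies
\begin{equation}\label{eq:Esmall}
C\cE(\xi)\le O(e_n)+S(\xi)/2.
\end{equation}

By \eqref{eq:prune} there is a path $\xi=\xi^\circ$ with $G(\xi)\ge G^*-1$. Its action is at most $2Ka_n+1$. Apply Theorem~\ref{thm:main} to the ball of radius $\delta/n$ around it. By \eqref{eq:Esmall},
\[
\log\E e^{a_n\phi(\bar X_n)}\ge G^*-O(e_n).
\]
For the reverse bound, apply Theorem~\ref{thm:main} to each of the $O(a_n)$ non-empty sets $\{k\le a_n\phi<k+1\}$, $k\in\mathbb Z$. This gives
\[
\log\E e^{a_n\phi(\bar X_n)}\le O(e_n)+\sup_{\cA_n<\infty}(G+C\cE).
\]
Where $\cA_n\le5Ka_n$, we have $G+C\cE\le G^*+O(e_n)$ by \eqref{eq:prune} and \eqref{eq:Esmall}. Elsewhere \eqref{eq:small} gives $G+C\cE\le Ka_n-\cA_n/2\le G^*$. Hence $\err_n(\cA_n)=O(e_n)$.

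\emph{The error of an arbitrary functional.} Suppose $D=\err_n(B)<\infty$. Let $\phi_0$ be a $2$-Lipschitz function with values in $[0,2]$. Let $\P_0$ be the probability measure with $\P$-density proportional to $e^{a_n\phi_0(\bar X_n)}$. Choose $\xi$ at which $a_n\phi_0-B$ is within one of its supremum. The function $\phi_1=\phi_0-\min\{1,d(\cdot,\xi)\}$ belongs to $\mathcal F$, and $\sup(a_n\phi_1-B)\ge\sup(a_n\phi_0-B)-1$. Therefore, for $0<\epsilon\le1$,
\begin{equation}\label{eq:test}
e^{-2D-1}\le\frac{\E e^{a_n\phi_1(\bar X_n)}}{\E e^{a_n\phi_0(\bar X_n)}}\le e^{-a_n\epsilon}+\P_0\big(d(\bar X_n,\xi)\le\epsilon\big).
\end{equation}
With $\phi_0=0$ and $\epsilon=\delta/n$, Lemma~\ref{lem:ball} gives $D\ge c\tau_n-O(1)$. Here and below, $c>0$ does not depend on $B$.

Next take $\phi_0=\min\{2,\Delta\}$, where $\Delta$ is the largest upward jump, and put $\beta=(2-2^\alpha)/2$. The normalizing constant of $\P_0$ is at least
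\[
e^{2a_n}\P(\Delta(\bar X_n)\ge2)=e^{(2\beta+o(1))a_n}.
\]
Thus $\P_0(\Delta(\bar X_n)\le\beta)\le e^{-ca_n}$. The $\P_0$-probability of at least $k$ jumps above $\beta/3$ is at most $e^{2a_n}(n\bar\nu(n\beta/3))^k$. For a large fixed $k$ this is also at most $e^{-ca_n}$.

Take $\epsilon=a_n^{-1/2}$. If the $\epsilon$-ball around $\xi$ contains a path outside these two exceptional events, then $\xi$ has fewer than $k$ jumps above $\beta/2$. Moreover, every largest jump of such a path occurs within $2\epsilon$ of one of them. Under $\P_0$, the time of the largest jump, with ties broken at random, is uniform on $[0,1]$, because the density depends only on jump sizes. The last probability in \eqref{eq:test} is therefore at most $4k\epsilon+2e^{-ca_n}$. This gives $D\ge c\log n-O(1)$. The two lower bounds together show that $D\ge ce_n$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lapI}]
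Each of $\cA_n$, $n^\alpha I$ and $\cB_n$ is the sum of a jump cost and a term $n\int H^*(\dot f)\,dt$. The function $H$ is $\Lambda$, $0$ and $\sigma^2\theta^2/2$, respectively. Let $B_1,B_2$ be two of these functionals, with corresponding functions $H_1,H_2$. Put $\theta_n=Ka_n/n$ and $\omega_n=\sup_{|\theta|\le\theta_n}|H_1-H_2|$. We claim that, uniformly in $\phi\in\mathcal F$,
\begin{equation}\label{eq:compare}
\sup(a_n\phi-B_1)\le\sup(a_n\phi-B_2)+n\omega_n+O(\log n).
\end{equation}

Start from a path within one of the supremum on the left. As in \eqref{eq:prune}, we may delete all jumps below a fixed size; for the cost $I$, use $x^\alpha\ge Kx$ for small $x$. Then $O(1)$ jumps remain, with sizes in a fixed compact subset of $(0,\infty)$.

Let $\pi$ be the projection of $\R$ onto the interval $H_2'([-\theta_n,\theta_n])$. For each $v$ there is $|\theta|\le\theta_n$ with $\pi v=H_2'(\theta)$ and $\theta(v-\pi v)=\theta_n|v-\pi v|$. Hence
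\[
H_1^*(v)\ge\theta v-H_1(\theta)\ge H_2^*(\pi v)+\theta_n|v-\pi v|-\omega_n .
\]
Replacing $\dot f$ by $\pi\dot f$ changes $a_n\phi$ by at most $n\theta_n\int|\dot f-\pi\dot f|\,dt$. So we lose at most $n\omega_n$ by making this replacement and passing from $H_1$ to $H_2$. For large $n$ the new continuous part is $1$-Lipschitz. Separating the jumps by \eqref{eq:sep} then changes the path by $O(1/n)$ in the metric $d$, and does not increase their cost. After this step, A1$'$ gives $c_i=n^\alpha x_i^\alpha+O(\log n)$ for each jump. This proves \eqref{eq:compare}.

We have $\theta_nR_n\to0$, and both $b$ and $\int x^2\mu(dx)$ decay faster than any power of $n$. Taylor's formula therefore gives
\[
\sup_{|\theta|\le\theta_n}|\Lambda(\theta)-\sigma^2\theta^2/2|=O(\theta_n^3).
\]
Now use \eqref{eq:compare} in both directions, together with Theorem~\ref{thm:lap}. We obtain
\[
\err_n(n^\alpha I)=O(e_n+n\theta_n^2),\qquad\err_n(\cB_n)=O(e_n+n\theta_n^3),
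\]
which are the stated upper bounds.

For $\alpha\le1/2$, the lower bound on $\err_n(n^\alpha I)$ is contained in Theorem~\ref{thm:lap}. For $\alpha>1/2$, take $\phi(\xi)=\min\{1,(-\xi(1))^+\}$. Then $\sup(\phi-I)=0$. On the other hand, the bound for $\cB_n$ and the paths $t\mapsto-vt$ give
\[
\log\E e^{n^\alpha\phi(\bar X_n)}\ge\sup_{0\le v\le1}\Big(n^\alpha v-\frac{nv^2}{2\sigma^2}\Big)-o(n^{2\alpha-1})
=\Big(\frac{\sigma^2}2-o(1)\Big)n^{2\alpha-1}.\qedhere
\]
\end{proof}

\end{document}
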